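\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\del}{\partial}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\olg}{\overline{g}}
\newcommand{\calP}{\mathcal P}
\newcommand{\Lie}{\mathcal L}
\newcommand{\frakc}{\mathfrak c}
\newcommand{\Renint}{{}^{R}\!\!\!\int}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\hess}{Hess}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\RenV}{RenV}

\begin{document}

\title{Ricci flow in normal form and volume renormalizability}
\author{Claude}
\date{Autonomous unpublished manuscript}
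\subjclass[2020]{53E20}

\begin{abstract}
Bahuaud, Mazzeo and Woolgar proved that the normalized Ricci flow of an asymptotically hyperbolic metric preserves partial evenness and volume renormalizability. We give a short proof by keeping the metric in Graham--Lee normal form at all times. In this gauge the first odd coefficient of the expansion satisfies
\[
\partial_t h_k=k(k-n+1)\,h_k-2\big(\operatorname{tr}^{h_0}h_k\big)h_0,
\]
and both assertions can be read off from this equation. The same computation gives their formula for the variation of the renormalized volume.
\end{abstract}

\maketitle

\section{Introduction}

An asymptotically hyperbolic manifold has infinite volume, but a finite number can be extracted from the divergent integral. This number is an invariant of the metric when the expansion at infinity has the right parity. The purpose of this note is to give a simple reason why the Ricci flow respects that parity.

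Let $M$ be the interior of a compact $n$-manifold with boundary, and let $g$ be a smoothly conformally compact asymptotically hyperbolic (AH) metric on $M$. Each representative $h_0$ of the conformal infinity determines a collar of $\del M$ in which
\begin{equation}\label{nf}
g=\frac{dx^2+h}{x^2},\qquad h\sim h_0+h_1x+h_2x^2+\cdots .
\end{equation}
For $n$ even, $g$ is called \emph{partially even} if $h_j=0$ for all odd $j<n-1$, and \emph{volume renormalizable} if moreover $\tr^{h_0}h_{n-1}=0$. Volume renormalizable metrics have a renormalized volume $\RenV(M,g)$ which does not depend on $h_0$. The model examples are the Poincar\'e--Einstein metrics, for which $E(g):=\Rc(g)+(n-1)g$ vanishes; see \cite{FG,Gr}. These are the fixed points of the normalized Ricci flow
\begin{equation}\label{flow}
\del_tg=-2E(g),\qquad g(0)=g^0 .
\end{equation}

The two main theorems of Bahuaud, Mazzeo and Woolgar \cite{BMW2} are as follows. In both, $n$ is even and $g(t)$, $0\le t<T_0$, is the maximal solution of \eqref{flow}.

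\begin{Theorem}\label{thmA}
If $g^0$ is partially even, then so is $g(t)$ for every $t<T_0$. If $g^0$ is volume renormalizable, then so is $g(t)$ for every $t<T_0$.
\end{Theorem}

\begin{Theorem}\label{thmB}
If $g^0$ is volume renormalizable, then for every $t<T_0$,
\[
\frac{d}{dt}\RenV(M,g(t))=-\Renint_M\big(S(g(t))+n(n-1)\big)\,dV_{g(t)} .
\]
Here $S$ is the scalar curvature and the integral is Riesz regularized.
\end{Theorem}

We obtain Theorem \ref{thmA} as the case $k=n-1$ of the next statement, in which $n\ge2$ may have either parity. The coefficients $h_j(t)$ are those of the normal form \eqref{nf} of $g(t)$, with $h_0$ held fixed.

\begin{Theorem}\label{thmC}
Let $g^0$ be AH and let $k\geq1$ be odd. If $h_j(0)=0$ for all odd $j<k$, then $h_j(t)=0$ for these $j$ and all $t<T_0$, and
\begin{equation}\label{ode}
\del_th_k=k(k-n+1)\,h_k-2\big(\tr^{h_0}h_k\big)h_0 .
\end{equation}
\end{Theorem}

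The proof in \cite{BMW2}, which is the only earlier one known to us, works in the collar of the initial metric. There the flow destroys the form \eqref{nf}. One must therefore extend the notion of evenness to arbitrary defining functions, compare it with the original notion on the double of $M$, and follow the normal, mixed and tangential components of the metric through the Christoffel symbols and the Ricci tensor. The trace condition needs a second system of equations and a change of coordinates back to normal form.

We let the collar move instead. The metric then always has the form \eqref{nf}, so its Ricci tensor is given by three classical formulas and the hypotheses keep their original meaning. The cost is a Lie derivative term in the flow equation, and just one Taylor coefficient of the corresponding vector field turns out to matter. We use no lemma from \cite{BMW2}. As in that paper, the analytic starting point is the boundary regularity of the flow \cite{Bah,BaW}, which says nothing about parity and is stated as Theorem \ref{reg} below.

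Several ingredients have appeared before. Vector fields which preserve the form \eqref{nf} were used by Imbimbo, Schwimmer, Theisen and Yankielowicz \cite{ISTY}, and by Graham \cite{Gr2}, to vary the representative $h_0$ for a fixed metric. We apply their computation to a moving metric. Fixing a radial gauge along the Ricci flow is a familiar device in rotational symmetry; see \cite[Section 3]{BaW}. Our equation \eqref{eqf} is the time derivative of the eikonal equation, which was used to vary renormalized volume in \cite{Albin,BMW1}. Linear differential equations for the expansion coefficients, in a fixed collar, were found by Balehowsky and Woolgar \cite{BalW} in their work on the mass. The induction on the first odd coefficient is the strategy of \cite{BMW2}, and \eqref{ode} can also be recovered from the coupled system there by a change of gauge. What is new here is the derivation.

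Section \ref{s2} collects the facts we need about normal forms and parity. Theorem \ref{thmC} is proved in Section \ref{s3}, Theorem \ref{thmA} in Section \ref{s4}, and Theorem \ref{thmB} in Section \ref{s5}.

\section{Expansions of AH metrics}\label{s2}

\subsection{The normal form}

Let $\Mbar=M\cup\del M$ and fix a smooth boundary defining function $\rho$. A metric $g$ on $M$ is \emph{AH} if $\rho^2g$ extends to a smooth metric on $\Mbar$ for which $|d\rho|=1$ on $\del M$. Its \emph{conformal infinity} $\frakc(g)$ is the conformal class of $\rho^2g|_{T\del M}$.

We recall the construction of the normal form \cite{GL}, \cite[Lemma 2.1]{Gr}. Given $h_0\in\frakc(g)$, the \emph{special defining function} $x=e^\omega\rho$ is determined near $\del M$ by $|dx|_{x^2g}=1$ and $x^2g|_{T\del M}=h_0$. The second condition prescribes $\omega|_{\del M}$. The first is the noncharacteristic equation
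\begin{equation}\label{eik}
2\langle d\rho,d\omega\rangle+\rho|d\omega|^2=\rho^{-1}\big(1-|d\rho|^2\big),
\end{equation}
with inner products taken in $\rho^2g$. The gradient flow of $x$ with respect to $x^2g$ gives a collar $\phi\colon[0,\varepsilon)\times\del M\to\Mbar$, with $\phi(0,y)=y$, such that $\phi^*g$ has the form \eqref{nf}. We write $u_j$ or $\{u\}_j$ for the coefficient of $x^j$ in the Taylor series of a smooth function or tensor $u$ on the collar.

\begin{Definition}
An AH metric is \emph{even to order $2\ell$} if $h_j=0$ for every odd $j<2\ell$. When $n$ is even, it is \emph{partially even} if it is even to order $n-2$, and \emph{volume renormalizable} if in addition $\tr^{h_0}h_{n-1}=0$.
\end{Definition}

These conditions are known not to depend on $h_0$. Our proofs apply to each $h_0$ separately and do not use this fact, but we recover it in Remark \ref{indep}.

Put $D=x\del_x$ and $B=Dh$. Greek indices refer to coordinates on $\del M$. Unless another metric is indicated, $\tr$, $\dv$, $d$, $|\cdot|$ and $(B^2)_{\alpha\beta}=h^{\mu\nu}B_{\alpha\mu}B_{\beta\nu}$ are computed on $(\del M,h)$ with $x$ frozen. For a metric of the form \eqref{nf}, the tensor $E=E(g)$ has components
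\begin{equation}\label{ric}
\begin{aligned}
2x^2E_{xx}&=-\tr(DB-2B)+\tfrac12|B|^2,\\
2x^2E_{x\alpha}&=x\,(\dv B-d\tr B)_\alpha,\\
-2x^2E_{\alpha\beta}&=\big[(D-n+1)B-(\tr B)h-B^2+\tfrac12(\tr B)B-2x^2\Rc(h)\big]_{\alpha\beta}.
\end{aligned}
\end{equation}
These standard formulas \cite{GH} (see also \cite[Section 2]{BMW1}) are the Riccati, Codazzi and Gauss equations for $\olg=dx^2+h$, inserted into the conformal change formula
\[
x^2E=x^2\Rc(\olg)+(n-2)\,x\hess_{\olg}x+(x\Delta_{\olg}x)\,\olg,\qquad x\hess_{\olg}x=\tfrac12B .
\]
They show in particular that $\rho^2E(g)$ vanishes at $\del M$.

\subsection{Families of metrics}\label{families}

Let $g(t)$, $0\le t\le T$, be a \emph{smooth family} of AH metrics, meaning that $\rho^2g(t)$ is smooth on $[0,T]\times\Mbar$. Let $h_0\in\frakc(g(t))$ depend smoothly on $t$. Both \eqref{eik} and the gradient flow are solved by integrating ordinary differential equations. Hence the special defining functions $x_t$ and the collars $\phi_t$ depend smoothly on $t$, and by compactness one $\varepsilon$ serves for all $t$. Set
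\[
\hat g=\phi_t^*g(t)=\frac{dx^2+h(t,x)}{x^2},\qquad X=(d\phi_t)^{-1}\del_t\phi_t .
\]
The vector field $X$ is smooth and vanishes at $x=0$, because $\phi_t(0,y)=y$. Thus
\[
X=f\,x\del_x+Y,
\]
where $f$ is smooth and $Y$ is tangent to the level sets of $x$, with $Y_0=0$. The chain rule gives
\begin{equation}\label{chain}
\del_t\hat g=\phi_t^*(\del_tg)+\Lie_X\hat g .
\end{equation}
From $(\Lie_X\hat g)_{ij}=X^l\del_l\hat g_{ij}+\hat g_{lj}\del_iX^l+\hat g_{il}\del_jX^l$ we find
\begin{equation}\label{lie}
\begin{aligned}
x^2(\Lie_X\hat g)_{xx}&=2Df,\\
x^2(\Lie_X\hat g)_{x\alpha}&=x\,\del_\alpha f+h_{\alpha\beta}\,\del_xY^\beta,\\
x^2(\Lie_X\hat g)_{\alpha\beta}&=\big[f(B-2h)+\Lie_Yh\big]_{\alpha\beta},
\end{aligned}
\end{equation}
where $\Lie_Yh$ is computed on $\del M$ with $x$ frozen.

\subsection{Parity}

Fix an odd integer $k\ge1$. Let $\calP_k$ be the class of smooth functions and tangential tensors $u$ on the collar such that $u_j=0$ for all odd $j<k$. If $u$ depends on $t$, we require this for every $t$. For $u,v\in\calP_k$ write
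\[
u\equiv v\quad\Longleftrightarrow\quad u_0=v_0\ \text{ and }\ u_k=v_k .
\]
Thus $u\equiv u_0+u_kx^k$ for every $u\in\calP_k$, and every positive even power of $x$ is $\equiv0$.

\begin{Lemma}\label{par}
The class $\calP_k$ and the relation $\equiv$ are preserved by $D$, by tangential derivatives, and by smooth functions of the components, such as products and the inverse of a metric. If $Du\equiv c\,x^k$ with $c$ independent of $x$, then $u\in\calP_k$ and $u\equiv u_0+k^{-1}c\,x^k$.
\end{Lemma}

\begin{proof}
The claims about derivatives follow from $\{Du\}_j=ju_j$ and $\{\del_\alpha u\}_j=\del_\alpha u_j$. If $u\in\calP_k$, then $u=p(x^2)+u_kx^k+O(x^{k+1})$ with $p$ a polynomial. For smooth $F$ we get
\[
F(u)=F\big(p(x^2)\big)+F'(u_0)u_kx^k+O(x^{k+1}),
\]
and the first term is even in $x$. So $F(u)\equiv F(u_0)+F'(u_0)u_kx^k$.
\end{proof}

\section{Evenness along the Ricci flow}\label{s3}

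By the solution of \eqref{flow} we mean the unique complete solution whose curvature is bounded on compact time intervals \cite{Shi,CZ}. We take the following regularity theorem from the literature.

\begin{Theorem}[{\cite[Theorem A and Section 5]{Bah}, \cite[Theorem 1.1]{BaW}}]\label{reg}
Let $g^0$ be AH and let $g(t)$, $0\le t<T_0$, be the maximal solution of \eqref{flow}. For every $T<T_0$, the metrics $g(t)$, $0\le t\le T$, form a smooth family of AH metrics.
\end{Theorem}

Since $\del_t(\rho^2g)=-2\rho^2E(g)$ vanishes at $\del M$, the conformal infinity does not move. Fix $T<T_0$ and a time-independent representative $h_0$, and adopt the notation of Section \ref{families}. Equation \eqref{chain} becomes $\del_t\hat g=-2E(\hat g)+\Lie_X\hat g$. The $xx$ and $x\alpha$ components of its left side vanish, and the $\alpha\beta$ components are those of $x^{-2}\del_th$. Substituting \eqref{ric} and \eqref{lie}, we obtain the Ricci flow in normal form:
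\begin{align}
2Df&=-\tr(DB-2B)+\tfrac12|B|^2,\label{eqf}\\
h(DY,\cdot)&=x^2\,(\dv B-d\tr B-df),\label{eqY}\\
\del_th&=(D-n+1)B-(\tr B)h-2fh\notag\\
&\qquad+\big[fB-B^2+\tfrac12(\tr B)B-2x^2\Rc(h)+\Lie_Yh\big].\label{eqh}
\end{align}
At $x=0$, where $B$, $Y$ and $\del_th$ vanish, \eqref{eqh} reads $0=-2f_0h_0$. Hence $f_0=0$.

\begin{Proposition}\label{key}
Let $k$ be odd and suppose that $h\in\calP_k$ on $[0,T]$. Put $\tau=\tr^{h_0}h_k$. Then
\begin{equation}\label{fk}
f\equiv-\tfrac12(k-2)\,\tau x^k,
\end{equation}
and $h_k$ satisfies \eqref{ode} on $[0,T]$.
\end{Proposition}

\begin{proof}
We compute with Lemma \ref{par}. We have $B\equiv kh_kx^k$, and the tensors $h^{-1}$, $\dv B$ and $\Rc(h)$ lie in $\calP_k$. Any product of two factors in $\calP_k$ which vanish at $x=0$ is $\equiv0$, since $x^{2k}\equiv0$.

Equation \eqref{eqf} therefore gives $2Df\equiv-k(k-2)\tau x^k$. As $f_0=0$, this is \eqref{fk}. The right side of \eqref{eqY} is now $x^2$ times an element of $\calP_k$, so $DY\equiv0$. As $Y_0=0$, we get $Y\equiv0$, and hence $\Lie_Yh\equiv0$. Thus every term in the bracket in \eqref{eqh} is $\equiv0$. The coefficient of $x^k$ in the remaining terms gives
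\[
\del_th_k=k(k-n+1)h_k-k\tau h_0+(k-2)\tau h_0,
\]
which is \eqref{ode}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
We show by induction on odd $j\le k$ that $h\in\calP_j$ on $[0,T]$. For $j=1$ this is no condition. Suppose it holds for some odd $j<k$. By Proposition \ref{key}, at each point of $\del M$ the tensor $h_j(t)$ solves a homogeneous linear ordinary differential equation. It vanishes at $t=0$, hence on $[0,T]$, and so $h\in\calP_{j+2}$. This completes the induction. One more application of Proposition \ref{key} gives \eqref{ode}, and $T<T_0$ was arbitrary.
\end{proof}

\section{Persistence of volume renormalizability}\label{s4}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $g^0$ be partially even and apply Theorem \ref{thmC} with $k=n-1$. It says that $g(t)$ is partially even for all $t<T_0$, and that
\[
\del_th_{n-1}=-2\big(\tr^{h_0}h_{n-1}\big)h_0 .
\]
Taking the trace and integrating,
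\begin{equation}\label{decay}
\tr^{h_0}h_{n-1}(t)=e^{-2(n-1)t}\,\tr^{h_0}h_{n-1}(0).
\end{equation}
So if $g^0$ is volume renormalizable, then so is $g(t)$.
\end{proof}

The proof also shows that the trace-free part of $h_{n-1}$ is constant in time. For a volume renormalizable metric, the whole tensor $h_{n-1}$ is conserved.

\begin{Remark}\label{indep}
The independence of $h_0$, for which see \cite{Gr,Gui,BMW2}, follows from the same formulas. Keep $g$ fixed and take the representatives $e^{2tw}h_0$, with $w\in C^\infty(\del M)$, as in \cite{ISTY,Gr2}. Then \eqref{chain} and \eqref{lie} give
\[
Df=0,\qquad h(DY,\cdot)=-x^2df,\qquad \del_th=f(B-2h)+\Lie_Yh .
\]
Setting $x=0$ in the last equation shows that $f=-w$. If $h\in\calP_k$, then $Y\equiv0$ and $\del_th_k=(2-k)wh_k$. By the induction above, evenness to a given order is preserved and the next odd coefficient is multiplied by $e^{(2-k)tw}$. In particular, the vanishing of its trace is preserved.
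\end{Remark}

\section{Variation of the renormalized volume}\label{s5}

\subsection{Regularized integrals}

Let $g$ be AH and fix $h_0\in\frakc(g)$. Extend the special defining function $x$ to a smooth function on $\Mbar$ which is positive on $M$. In the collar, $dV_g=x^{-n}J\,dx\,dV_{h_0}$ with $J=(\det h/\det h_0)^{1/2}$. For $u\in C^\infty(\Mbar)$ consider
\[
I(z)=\int_Mx^zu\,dV_g,\qquad \re z>n-1 .
\]
If $a(s)$ is smooth with compact support in $[0,\varepsilon)$, then $n$ integrations by parts give
\begin{equation}\label{ibp}
\int_0^\varepsilon s^{z-n}a\,ds=\frac{(-1)^n}{z(z-1)\cdots(z-n+1)}\int_0^\varepsilon s^z\,\del_s^na\,ds .
\end{equation}
Cutting off near $\del M$ and taking $s=x$, we see that $I$ continues meromorphically to $\re z>-1$. It has at most a simple pole at $z=0$, with residue
\begin{equation}\label{res}
\int_{\del M}\{uJ\}_{n-1}\,dV_{h_0}.
\end{equation}

\begin{Definition}
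The \emph{Riesz regularized integral} $\Renint_Mu\,dV_g$ is the constant term of the Laurent series of $I$ at $z=0$. For $u=1$ it is denoted by $\RenV(M,g)$.
\end{Definition}

The choice of the extension of $x$ does not affect this number, since it changes $I$ by an entire function vanishing at $z=0$.

\subsection{The variation formula}

\begin{Lemma}\label{var}
In the setting of Section \ref{families}, let $u$ be smooth on $[0,T]\times\Mbar$. Then
\[
\frac{d}{dt}\,\Renint_Mu\,dV_{g}=\Renint_M\Big(\del_tu+\tfrac12u\tr^g\del_tg\Big)\,dV_g-\int_{\del M}\{fuJ\}_{n-1}\,dV_{h_0},
\]
where in the last term $u$ is pulled back by $\phi_t$.
\end{Lemma}

\begin{proof}
Extend $x_t$ to $\Mbar$ smoothly in $t$ and let $I(t,z)=\int_Mx_t^zu\,dV_{g(t)}$. The integrand is $\rho^{z-n}$ times the density $(x_t/\rho)^zu\,dV_{\rho^2g(t)}$, which is smooth on $[0,T]\times\Mbar$ and entire in $z$. By \eqref{ibp} with $s=\rho$ in a fixed collar, $\del_t$ commutes with the continuation in $z$ and with taking Laurent coefficients. For $\re z>n-1$, and hence by continuation,
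\[
\del_tI=\int_Mx_t^z\Big(\del_tu+\tfrac12u\tr^g\del_tg\Big)\,dV_g+z\int_Mx_t^z\,(\del_t\log x_t)\,u\,dV_g .
\]
Differentiating $x_t\circ\phi_t=x$ in $t$ gives $(\del_t\log x_t)\circ\phi_t=-f$. Now take constant terms at $z=0$. The constant term of $z$ times the last integral is the residue of that integral, which is given by \eqref{res}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Along the flow, $\frac12\tr^g\del_tg=-(S+n(n-1))$. By Theorem \ref{thmA}, we have $h\in\calP_{n-1}$ and $\tr^{h_0}h_{n-1}=0$ at all times. Take $k=n-1$. Then $J\in\calP_{n-1}$ by Lemma \ref{par}, and $f\equiv0$ by \eqref{fk}. Hence $\{fJ\}_{n-1}=0$, and Lemma \ref{var} with $u=1$ is the required formula.
\end{proof}

\begin{Remark}
For the family in Remark \ref{indep}, Lemma \ref{var} gives $\frac{d}{dt}\RenV=\int_{\del M}wJ_{n-1}\,dV_{h_0}$. For a partially even metric, $J_{n-1}=\frac12\tr^{h_0}h_{n-1}$. This recovers the fact that the renormalized volume of a volume renormalizable metric is independent of $h_0$.
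\end{Remark}

\begin{Remark}
Lemma \ref{var} takes the place of \cite[Theorem 5.4]{BMW2}. Along a volume renormalizable Ricci flow its boundary term vanishes for every $u\in\calP_{n-1}$, because $f\equiv0$. For an arbitrary family of volume renormalizable metrics the term must be kept. For example, pull back a fixed such metric by the flow of a vector field equal to $x^n\del_x$ near $\del M$. Then $h$ is independent of $t$ but $f=-x^{n-1}$, so for $u=1$ the boundary term is the volume of $(\del M,h_0)$.
\end{Remark}

\end{document}
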